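\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,latexsym}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmma}[thm]{Lemma}
\newtheorem{ppsn}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmrk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbr}{\mathbb{R}}

\title[KMS states for the Bernoulli shift]{A direct construction of type $II_\infty$ KMS states for the Bernoulli shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sundar proved that the crossed product of the two-sided Bernoulli shift, with the flow given by a one-coordinate potential taking values of both signs, has an extremal $\beta$-KMS state of type $II_\infty$ for each $\beta\neq 0$. We give a short and constructive proof, by writing a tower over the dyadic odometer into the shift. The same construction determines all $\lambda\in[0,1]$ for which type $III_\lambda$ occurs.
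\end{abstract}

\maketitle

\noindent {\bf AMS Classification No. :} Primary 46L30; Secondary 37A40, 37A55.\\
{\bf Keywords :} Bernoulli shift, KMS states, Conformal measures, Odometer.

\section{Introduction}

For a $C^*$-algebra built from a dynamical system, the study of KMS states often comes down to the study of measures with a prescribed Radon--Nikodym derivative. The model case is the Cuntz algebra, which comes from the one-sided shift. There, a positive potential depending on one coordinate admits exactly one KMS state (\cite{Evans}, \cite{KR}). The two-sided shift admits many, and one would like to know which factors they generate.

Let $\Omega:=\{0,1\}^{\bbz}$, with the shift $\tau(x)_n=x_{n-1}$. Fix $\theta>0$, and put
\[
\chi(x):=\begin{cases} 1 & \mbox{if } x_{-1}=0,\\ -\theta & \mbox{if } x_{-1}=1.\end{cases}
\]
Consider the flow on $C(\Omega)\rtimes_\tau\bbz$ that fixes $C(\Omega)$ and sends the canonical unitary $u$ to $ue^{it\chi}$. A measure $m$ on $\Omega$ is \emph{$e^{-\beta\chi}$-conformal} if
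\[
m(\tau B)=\int_B e^{-\beta\chi}\,dm
\]
for all Borel sets $B$. A non-atomic, ergodic, $e^{-\beta\chi}$-conformal probability measure $m$ defines an extremal $\beta$-KMS state with GNS factor $L^\infty(\Omega,m)\rtimes\bbz$, so the state and the measure have the same type (see \cite[Section 4]{CT} and \cite[Section 2]{Sundar}). From now on, we speak only of measures.

Arjunan, Sruthymurali and Sundar (\cite{SAS}) found conformal measures of types $I$, $II_1$ and $III$. For irrational $\theta$, they obtained type $III_1$ from work of Nakada. The first two of the following questions go back to \cite{SAS}, and all three are listed in \cite{Sundar}. Here $\beta\neq0$ is given.
\begin{enumerate}
\item[(1)] Does type $II_\infty$ occur?
\item[(2)] For which $\lambda\in(0,1)$ does type $III_\lambda$ occur?
\item[(3)] Does type $III_0$ occur?
\end{enumerate}
The main theorem of \cite{Sundar} answers the first question. Our purpose is to give it an elementary proof.

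\begin{thm}[Sundar]\label{main}
Let $\theta>0$ and $\beta\neq0$. Then $\Omega$ carries an ergodic, $e^{-\beta\chi}$-conformal probability measure of type $II_\infty$.
\end{thm}

The proof in \cite{Sundar} passes to a $\bbz^2$-space, sets up a correspondence between conformal measures and semigroups of isometries, and finds the measure in a direct summand of a suitable semigroup. Atoms are excluded by means of the singularity of Riesz products. Irrational $\theta$ requires a separate argument, which uses the ergodic multiplier theorem.

We write the measure down instead. It lives on concatenations of words $0^{a_k}1^{b_k}$, arranged in the order dictated by the dyadic odometer, so that the $k$-th word has frequency $2^{-k}$. If the words are long, their mean length is infinite, and so is the natural invariant measure. The conformal density, on the other hand, decays geometrically from both ends of each word, so its integral is finite however long the words are. It remains to make the densities match where two words meet, and this is done by choosing the numbers $a_k-\theta b_k$ one after another. The proof occupies Sections 2 and 3. It uses three textbook facts: Kolmogorov's zero-one law, the density of the forward orbits of an irrational rotation, and the Lusin--Souslin theorem.

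Several ingredients have been used before. The odometer is used in \cite{SAS} to produce type $III$ conformal measures on $\Omega$. Towers over it appear in \cite[Section 4]{Sundar}, for the sake of their spectral properties, and integrability is obtained there from a geometric series too. The series defining the function $G$ in Lemma \ref{integers} is an additive form of the classical construction of eigenfunctions for such towers (\cite{Osikawa}, \cite{AN}, \cite{HMP}). What we add is that the tower itself, with suitable heights and labels, embeds in $\Omega$ and carries the required measure.

Changing the measure on the odometer answers the other two questions. This is done in Section 4, which is not needed for Thm.~\ref{main}.

\begin{thm}\label{main1}
Let $\beta\neq 0$, and let $\Lambda$ be the set of $\lambda\in[0,1]$ such that $\Omega$ carries an ergodic, $e^{-\beta\chi}$-conformal probability measure of type $III_\lambda$.
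\begin{enumerate}
\item[(1)] If $\theta=p/q$ in lowest terms, then $\Lambda=\{0\}\cup\{e^{-|\beta|n/q}:n\geq1\}$.
\item[(2)] If $\theta$ is irrational, then $\Lambda=[0,1]$.
\end{enumerate}
\end{thm}

The non-zero values in (1) are due to Sundar (\cite[Thm.~1.2]{Sundar}), and the value $1$ in (2) is the result from \cite{SAS} mentioned above. The remaining cases were left open in \cite{Sundar}.

\textit{Convention:} All measures are Borel. A non-atomic, ergodic, quasi-invariant measure is of type $II_\infty$ if it is equivalent to an infinite, $\sigma$-finite invariant measure. By ergodicity the latter is unique up to a scalar, so there is then no equivalent finite invariant measure. It is of type $III$ if it has no equivalent $\sigma$-finite invariant measure.

\section{A reduction}

In this section, we move the problem from the shift to the odometer. First we dispose of the sign of $\beta$, using the reflection $\kappa(x)_n:=x_{-n-1}$ as in \cite[Prop.~2.1]{Sundar}. It satisfies $\kappa^2=\mathrm{id}$, $\kappa\tau=\tau^{-1}\kappa$ and $\chi\circ\tau^{-1}\circ\kappa=\chi$. If $m$ is $e^{-\beta\chi}$-conformal, then
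\[
(m\circ\kappa)(\tau B)=m(\tau^{-1}\kappa B)=\int_{\kappa B}e^{\beta\chi\circ\tau^{-1}}\,dm=\int_B e^{\beta\chi}\,d(m\circ\kappa).
\]
So $m\circ\kappa$ is $e^{\beta\chi}$-conformal. As $\kappa$ conjugates $\tau$ to $\tau^{-1}$, ergodicity and type are preserved. \emph{We therefore assume from now on that $\beta>0$.}

Let $D$ be the set of $0$-$1$ sequences $z=(z_1,z_2,\dots)$ that are not eventually constant. It is partitioned by the sets
\[
D_k:=\{z\in D: z_1=\dots=z_{k-1}=1,\ z_k=0\},\qquad k\geq1.
\]
The odometer $S:D\to D$ is addition of $1$ with carry. On $D_k$, it replaces the initial block $1^{k-1}0$ by $0^{k-1}1$. It is a Borel bijection, and two points lie in the same orbit exactly when they differ in finitely many coordinates. By the zero-one law, every non-atomic product measure is ergodic for $S$.

Let $(a_k)_{k\geq1}$ and $(b_k)_{k\geq1}$ be sequences of positive integers, with $(a_k)$ strictly increasing, and put $h_k:=a_k+b_k$. Form the tower
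\[
Y:=\bigcup_{k\geq1}D_k\times\{0,1,\dots,h_k-1\},\qquad T(z,j):=(z,j+1),
\]
where, for $z\in D_k$, the pair $(z,h_k)$ is to be read as $(Sz,0)$. Then $T$ is a Borel bijection of $Y$. For a measure $\mu$ on $D$, let $\overline{\mu}$ be the restriction to $Y$ of the product of $\mu$ and the counting measure.

Label each column over $D_k$, from the bottom up, by the word $0^{a_k}1^{b_k}$. That is, for $z\in D_k$, let $\ell(z,j):=0$ if $0\leq j<a_k$, and $\ell(z,j):=1$ if $a_k\leq j<h_k$. Define a Borel map $\pi:Y\to\Omega$ by $\pi(y)_n:=\ell(T^{-n-1}y)$. Then
\begin{equation}\label{equivariance}
\pi\circ T=\tau\circ\pi,\qquad \pi(y)_{-1}=\ell(y).
\end{equation}

\begin{lmma}\label{coding}
The map $\pi$ is a Borel isomorphism of $Y$ onto a $\tau$-invariant Borel subset of $\Omega$.
\end{lmma}
\textit{Proof.} By the Lusin--Souslin theorem (\cite[Cor.~15.2]{Kechris}), an injective Borel map between standard Borel spaces is a Borel isomorphism onto a Borel set. So it suffices to recover $y=(z,j)$ from the labels $\ell(T^ny)$, $n\in\bbz$.

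The point $T^ny$ lies in the base $D\times\{0\}$ exactly when $\ell(T^{n-1}y)=1$ and $\ell(T^ny)=0$. The last such $n\leq0$ is $-j$, so $j$ is determined. The words read between successive visits to the base are determined too. Since the $a_k$ are distinct, these words tell us which $D_k$ contains $S^nz$, for each $n\geq0$. Now, for $r\geq1$, the least $n\geq0$ with $S^nz\notin D_1\cup\dots\cup D_r$ is the least $n\geq 0$ for which $S^nz$ begins with $r$ ones, namely $\sum_{i=1}^r(1-z_i)2^{i-1}$. Its binary digits give $z_1,\dots,z_r$. \hfill $\Box$

\begin{ppsn}\label{tower}
Let $\mu$ be a non-zero, finite, non-atomic, ergodic measure on $D$ such that
\begin{equation}\label{base}
\mu(SB)=e^{-\beta(a_k-\theta b_k)}\mu(B)\qquad\mbox{for all $k$ and all Borel sets $B\subset D_k$.}
\end{equation}
Then $\pi_*\overline{\mu}$ is equivalent to a non-atomic, ergodic, $e^{-\beta\chi}$-conformal probability measure $m$ on $\Omega$.
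\end{ppsn}
\textit{Proof.} Define a measure $\nu$ on $Y$, equivalent to $\overline{\mu}$, by setting, for Borel $B\subset D_k$,
\[
\nu(B\times\{j\}):=\begin{cases} e^{-\beta j}\mu(B) & \mbox{if } 0\leq j\leq a_k,\\ e^{-\beta\theta(h_k-j)}\mu(SB) & \mbox{if } a_k\leq j\leq h_k.\end{cases}
\]
The two formulae agree at $j=a_k$ by Eq.~\ref{base}. At $j=h_k$, the second is consistent with reading $B\times\{h_k\}$ as $SB\times\{0\}$. Thus $T$ multiplies $\nu$ by $e^{-\beta}$ on the levels labelled $0$, and by $e^{\beta\theta}$ on the levels labelled $1$. By Eq.~\ref{equivariance}, $\pi_*\nu$ is $e^{-\beta\chi}$-conformal.

Both $(D_k)_k$ and $(SD_k)_k$ are partitions of $D$. Summing the two geometric series over $j$, and then summing over $k$, we get
\[
0<\nu(Y)\leq\frac{\mu(D)}{1-e^{-\beta}}+\frac{\mu(D)}{1-e^{-\beta\theta}}<\infty.
\]
Put $m:=\pi_*\nu/\nu(Y)$. It has no atoms, since $\nu$ has none and $\pi$ is injective. A $T$-invariant set is the union of the columns over an $S$-invariant set. Hence $\nu$ is ergodic, and so is $m$. \hfill $\Box$

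\section{Type $II_\infty$ examples}

We now choose the integers $a_k$ and $b_k$. Let $\Gamma$ be the closure of the group $\bbz+\theta\bbz$. It equals $\frac1q\bbz$ if $\theta=p/q$ in lowest terms, and $\bbr$ if $\theta$ is irrational. For Thm.~\ref{main}, we need the next lemma only with $c_k=0$.

\begin{lmma}\label{integers}
Let $(c_k)_{k\geq1}$ be a sequence in $\Gamma$. There exist integers $a_k\geq2^k$ and $b_k\geq1$, with $(a_k)$ strictly increasing, and a bounded Borel function $G:D\to\bbr$ such that, for every $k$,
\[
c_k+G\circ S-G=a_k-\theta b_k\quad\mbox{on } D_k.
\]
\end{lmma}
\textit{Proof.} For each $N$, the numbers $a-\theta b$, with integers $a\geq N$ and $b\geq1$, are dense in $\Gamma$. Indeed, if $\theta=p/q$, we may add any multiple of $(p,q)$ to $(a,b)$ without changing $a-\theta b$. If $\theta$ is irrational and $t\in\bbr$, there are arbitrarily large $b$ for which $t+\theta b$ is as close as we wish to an integer $a$, and then $a$ is large as well.

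Starting from $a_0:=1$, we can therefore choose $a_k\geq2a_{k-1}$ and $b_k\geq1$ recursively so that the element
\[
d_k:=a_k-\theta b_k-c_k+(d_1+\dots+d_{k-1})
\]
of $\Gamma$ satisfies $|d_k|\leq2^{-k}$. Let $G(z):=\sum_{k\geq1}d_kz_k$. Then $|G|\leq1$, and on $D_k$ we have $G\circ S-G=d_k-(d_1+\dots+d_{k-1})=a_k-\theta b_k-c_k$. \hfill $\Box$

\medskip
\textit{Proof of Thm.~\ref{main}.} Take $a_k$, $b_k$ and $G$ from Lemma \ref{integers}, with all $c_k=0$. Let $\rho$ be the fair coin-tossing measure on $D$, which is non-atomic, ergodic and $S$-invariant. Put $d\mu:=e^{-\beta G}d\rho$. This is a finite measure equivalent to $\rho$, and for Borel $B\subset D_k$,
\[
\mu(SB)=\int_Be^{-\beta G\circ S}\,d\rho=e^{-\beta(a_k-\theta b_k)}\mu(B).
\]
Prop.~\ref{tower} gives a non-atomic, ergodic, $e^{-\beta\chi}$-conformal probability measure $m$ that is equivalent to $\pi_*\overline{\mu}$, and hence to $\pi_*\overline{\rho}$. Since $\rho$ is $S$-invariant, $\overline{\rho}$ is $T$-invariant, and so $\pi_*\overline{\rho}$ is $\tau$-invariant. It is $\sigma$-finite by Lemma \ref{coding}, and its total mass is
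\[
\sum_{k\geq1}h_k\,\rho(D_k)\geq\sum_{k\geq1}2^k\cdot2^{-k}=\infty.
\]
Hence $m$ is of type $II_\infty$. \hfill $\Box$

\begin{rmrk}
If $\theta=p/q$, one can take $a_k=2^kp$, $b_k=2^kq$ and $G=0$. For every $\theta$, the invariant measure $\pi_*\overline{\rho}$ is independent of $\beta$, so a single measure class serves for all $\beta>0$.
\end{rmrk}

\section{Type $III$ examples}

To prove Thm.~\ref{main1}, we replace the fair coin by biased ones. We recall the standard facts on Krieger's ratio set (\cite{Krieger}, \cite{DS}). Let $R$ be an ergodic, non-singular automorphism of a standard measure space $(X,\eta)$. Denote by $r(\eta)$ the set of $t>0$ such that, whenever $\eta(B)>0$ and $\epsilon>0$, there is $n\in\bbz$ with
\[
\eta\Big(B\cap R^{-n}B\cap\Big\{\Big|\frac{d(\eta\circ R^n)}{d\eta}-t\Big|<\epsilon\Big\}\Big)>0.
\]
This is a closed subgroup of $(0,\infty)$ that depends only on the measure class. In particular, it is trivial unless $\eta$ is of type $III$. A type $III$ measure is of type $III_0$, $III_\lambda$ with $0<\lambda<1$, or $III_1$, according as $r(\eta)$ is $\{1\}$, $\lambda^{\bbz}$ or $(0,\infty)$. For $\lambda\in[0,1]$, a tower over a transformation of type $III_\lambda$ is again of type $III_\lambda$.

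Let $(\gamma_k)_{k\geq1}$ be positive numbers with $\sum_ke^{-\beta\gamma_k}=\infty$. Let $\rho:=\bigotimes_k\rho_k$, where $\rho_k$ is the probability measure on $\{0,1\}$ with $\rho_k(1)/\rho_k(0)=e^{-\beta\gamma_k}$. The divergence of the series makes $\rho$ non-atomic, so $\rho$ is an ergodic measure on $D$. Moreover,
\begin{equation}\label{RN}
\frac{d(\rho\circ S^n)}{d\rho}(z)=\exp\Big(-\beta\sum_k\gamma_k\big((S^nz)_k-z_k\big)\Big),
\end{equation}
where only finitely many terms are non-zero. The following examples are classical (compare \cite{AW}), and we include a proof for completeness.

\begin{lmma}\label{products}
With this notation, the following hold.
\begin{enumerate}
\item[(1)] If $\gamma_k=\gamma$ for all $k$, then $\rho$ is of type $III_\lambda$ with $\lambda=e^{-\beta\gamma}$.
\item[(2)] If $\theta$ is irrational and $\gamma_k$ is alternately $1$ and $\theta$, then $\rho$ is of type $III_1$.
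\item[(3)] Split the positive integers into consecutive intervals $I_1,I_2,\dots$ with $|I_j|=\lceil e^{\beta2^j}\rceil$. If $\gamma_k=2^j$ for $k\in I_j$, then $\rho$ is of type $III_0$.
\end{enumerate}
\end{lmma}
\textit{Proof.} In each case, $\sum_ke^{-\beta\gamma_k}=\infty$. We make two observations.

(a) For every $N\geq0$, the group $r(\rho)$ lies in the closed subgroup generated by $\{e^{-\beta\gamma_k}:k>N\}$. This follows from Eq.~\ref{RN}, on taking for $B$ a cylinder that fixes the first $N$ coordinates.

(b) If $\gamma_k=\gamma$ for infinitely many $k$, then $e^{-\beta\gamma}\in r(\rho)$. For such a $k$, let $F_k$ be the map that flips the $k$-th coordinate. Let $\rho(B)>0$. If a set $C$ depends only on the first $k-1$ coordinates, then $\rho(B\triangle F_kB)\leq(1+e^{\beta\gamma})\rho(B\triangle C)$. Approximating $B$ by such sets, we find $k$ with $\gamma_k=\gamma$ and $\rho(B\cap F_kB)>0$. As $B\cap F_kB$ is $F_k$-invariant, its part where $z_k=0$ has positive measure. On this part, $F_k$ equals $S^{2^{k-1}}$ and has derivative $e^{-\beta\gamma}$.

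Assertions (1) and (2) follow from (a) and (b). In case (3), (a) gives $r(\rho)=\{1\}$, and it remains to exclude an invariant measure $e^{\beta f}d\rho$ with $f:D\to\bbr$ Borel. If there were one, Eq.~\ref{RN} would give
\[
f(z')-f(z)=\sum_k\gamma_k(z'_k-z_k)
\]
for almost every $z$ and all $z'$ in its orbit. Let $z,w$ be independent with law $\rho$, and let $z^{(j)}$ agree with $w$ on $I_j$ and with $z$ elsewhere. Then $z^{(j)}$ has law $\rho$. Since $f$ is a limit in measure of functions of finitely many coordinates, $f(z^{(j)})-f(z)\to0$ in probability. But
\[
f(z^{(j)})-f(z)=2^j\Big(\sum_{k\in I_j}w_k-\sum_{k\in I_j}z_k\Big).
\]
The two sums are independent binomial variables, each converging in law to the Poisson distribution of mean $1$. So the probability that the first is $1$ and the second is $0$ tends to $e^{-2}$. This is a contradiction. \hfill $\Box$

\medskip
\textit{Proof of Thm.~\ref{main1}.} Let $\rho$ be one of the measures of Lemma \ref{products}, with all $\gamma_k\in\Gamma$. Apply Lemma \ref{integers} to $c_k:=\gamma_k-(\gamma_1+\dots+\gamma_{k-1})$, and put $d\mu:=e^{-\beta G}d\rho$. By Eq.~\ref{RN}, for Borel $B\subset D_k$,
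\[
\mu(SB)=\int_Be^{-\beta(c_k+G\circ S)}\,d\rho=e^{-\beta(a_k-\theta b_k)}\mu(B).
\]
Let $m$ be the conformal probability measure given by Prop.~\ref{tower}. By Lemma \ref{coding}, the non-singular system $(\Omega,m,\tau)$ is isomorphic to a tower over $(D,\rho,S)$. Hence $m$ has the same type as $\rho$. It follows that $\Lambda$ contains $0$, contains $e^{-\beta\gamma}$ for every positive $\gamma\in\Gamma$, and contains $1$ if $\theta$ is irrational. This proves (2) and one inclusion in (1).

The other inclusion was observed in \cite{Sundar}. If $\theta=p/q$ and $m$ is $e^{-\beta\chi}$-conformal, all the derivatives $d(m\circ\tau^n)/dm$ take values in the closed subgroup $\{e^{-\beta i/q}:i\in\bbz\}$ of $(0,\infty)$. For ergodic $m$, this subgroup therefore contains $r(m)$, which excludes every other value of $\lambda$. \hfill $\Box$

\end{document}
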